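\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{theoA}{Theorem A}
\renewcommand{\qedsymbol}{{\bf Q.E.D.}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Db}{\bar D}
\newcommand{\Ric}{{\rm Ric}}

\title[Constant Lagrangian sectional curvature]{Almost K\"ahler 4-manifolds of pointwise constant Lagrangian sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an almost K\"ahler 4-manifold whose sectional curvature takes, at each point, the same value on all Lagrangian planes is a self-dual K\"ahler surface. Neither compactness nor completeness is assumed.
\end{abstract}
\maketitle

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ is {\it almost K\"ahler} when its fundamental form $\Om=g(J\cdot,\cdot)$ is closed, and {\it strictly} almost K\"ahler when, in addition, $J$ is not integrable. A tangent 2-plane on which $\Om$ vanishes is called {\it antiholomorphic} or {\it totally real}; in dimension 4 these are the {\it Lagrangian} planes. The manifold has {\it pointwise constant antiholomorphic sectional curvature} if the curvature of such a plane depends only on its base point.

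Almost K\"ahler metrics of constant sectional curvature are known to be K\"ahler, see \cite{Bl,Arm1}, and it is an old question whether the antiholomorphic planes alone are enough to force integrability. After the work of Kassabov \cite{Ka}, who assumed an additional curvature identity, Falcitelli, Farinola and Kassabov \cite{FFK} proved that in dimension at least 8 an almost K\"ahler manifold of pointwise constant antiholomorphic sectional curvature is a complex space form. The same result in dimension 6 is due to Falcitelli and Farinola \cite{FF}. These theorems are local.

Dimension 4 is less rigid. Every self-dual K\"ahler surface satisfies the hypothesis, and many such surfaces have non-constant scalar curvature \cite{Br,ACG}, so that no Schur lemma is available. The four-dimensional question was studied by Apostolov and Dr\u aghici \cite{AD} and by Apostolov, Calderbank and Gauduchon \cite{ACG}, who obtained integrability results for {\it compact} manifolds. To our knowledge, it has remained open whether there are local strictly almost K\"ahler examples. The distinction between compact and local matters in this subject. For instance, compact Ricci-flat almost K\"ahler manifolds are K\"ahler \cite{Se}, whereas local ones need not be \cite{NP}. There are also local strictly almost K\"ahler 4-manifolds of pointwise constant {\it holomorphic} sectional curvature \cite{Sa}. We show that nothing similar happens for the Lagrangian planes.

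\begin{theo}\label{th1}
An almost K\"ahler 4-manifold has pointwise constant Lagrangian sectional curvature if and only if it is a self-dual K\"ahler surface.
\end{theo}

Together with \cite{FFK,FF}, this answers the question in all dimensions.

\begin{cor}
Every almost K\"ahler manifold of pointwise constant antiholomorphic sectional curvature is K\"ahler.
\end{cor}

\noindent{\it Remarks.} 1.--- In terms of the ${\rm U}(2)$-components of the curvature, recalled in Section 2, the hypothesis of Theorem \ref{th1} reads
\begin{center}
(i) $\Ric$ is $J$-invariant; \quad (ii) $W_3^+=0$; \quad (iii) $W^-=0$.
\end{center}
None of these conditions can be omitted. There are strictly almost K\"ahler structures satisfying (i) and (ii) on the proper 3-symmetric space \cite{AAD}, satisfying (i) and (iii) for the Ricci-flat metric of \cite{NP}, and satisfying (ii) and (iii) on ${\mathbb H}^3\times{\mathbb R}$ \cite{OS}.

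2.--- Self-dual K\"ahler surfaces are locally classified in \cite{Br,ACG}. Theorem \ref{th1} therefore determines all the local models.

\vspace{0.2cm}

We use the method of Armstrong \cite{Arm1}, also employed in \cite{AAD}, which looks for obstructions in the higher jets of $J$. In our situation one of these obstructions says that a certain complex invariant is real. If the scalar curvature is not constant, this forces the Ricci tensor and the first derivative of the Nijenhuis tensor to have real components in a suitable frame. Three of these components must then lie on two plane curves without common component, and this leads to a contradiction.

Section 2 contains the structure equations, and Section 3 their differential consequences. Metrics of constant scalar curvature are treated in Section 4. The proof of Theorem \ref{th1} is completed in Section 5.

\section{Structure equations and curvature of almost K\"ahler 4-manifolds}

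Let $(M,g,J,\Om)$ be an almost K\"ahler 4-manifold, oriented by $J$. The bundle of 2-forms splits as
$$\Lambda^2M={\mathbb R}\Om\oplus\Lambda^{\rm anti}M\oplus\Lambda^-M,$$
where $\Lambda^{\rm anti}M$ consists of the $J$-anti-invariant forms; the first two summands make up $\Lambda^+M$. We view the Riemannian curvature $R$ as a symmetric endomorphism of $\Lambda^2M$. The traceless parts of its diagonal blocks on $\Lambda^{\rm anti}M$ and $\Lambda^-M$ are $W_3^+$ and $W^-$. The block between ${\mathbb R}\Om$ and $\Lambda^{\rm anti}M$ is $W_2^+$. The blocks between $\Lambda^-M$ and ${\mathbb R}\Om$, resp.\ $\Lambda^{\rm anti}M$, are the $J$-invariant, resp.\ $J$-anti-invariant, parts of the traceless Ricci tensor. The following fact is known, see \cite{AGI} and \cite[Lemma 5]{AD}.

\begin{Lemma}\label{lem1}
The Lagrangian sectional curvature is pointwise constant if and only if {\rm (i)--(iii)} hold.
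\end{Lemma}
\begin{proof}
The unit bivectors of Lagrangian planes are the $(\psi_++\psi_-)/\sqrt2$, where $\psi_+\in\Lambda^{\rm anti}M$ and $\psi_-\in\Lambda^-M$ are arbitrary unit elements. Twice the sectional curvature is
$$\langle R\psi_+,\psi_+\rangle+2\langle R\psi_+,\psi_-\rangle+\langle R\psi_-,\psi_-\rangle .$$
Changing the sign of $\psi_-$, we see that this is constant exactly when the middle term vanishes and each of the other two is constant.
\end{proof}

K\"ahler surfaces satisfy (i) and (ii). Theorem \ref{th1} thus amounts to saying that (i)--(iii) imply the integrability of $J$. We shall need one classification result, due to Apostolov, Armstrong and Dr\u aghici.

\begin{theoA}[{\cite[Theorem 1 and Remark 1]{AAD}}]
A strictly almost K\"ahler 4-manifold with $J$-invariant Ricci tensor and $W_2^+=W_3^+=0$ is locally isometric to the proper 3-symmetric 4-space. That space has constant scalar curvature $s<0$ and Ricci eigenvalues $(0,0,\frac s2,\frac s2)$, and it is K\"ahler for the opposite orientation. In particular, it is not Einstein and has $W^-\ne0$.
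\end{theoA}

Let $e_1,e_2$ be a local frame of $T^{1,0}M$ with $g(e_a,\bar e_b)=\delta_{ab}$, and let $\theta^1,\theta^2$ be the dual coframe. We put $\theta^{12}=\theta^1\wedge\theta^2$, denote by $\ep_{ab}$ the skew symbol with $\ep_{12}=1$, and sum over repeated indices. The canonical Hermitian connection $D$ has skew-Hermitian connection forms $\omega_{ab}$ satisfying
\begin{equation}\label{str}
d\theta^a=-\omega_{ab}\wedge\theta^b+n_a\,\bar\theta^{12}.
\end{equation}
Here $n$ represents the Nijenhuis tensor. It is a section of $T^{1,0}M\otimes L$, where $L=\Lambda^2T^{1,0}M$. We set
$$\rho=n_a\bar n_a,\qquad \nu_c=-\ep_{ca}n_a,\qquad \nu=\nu_c\theta^c .$$
The torsion term in $d\theta^{12}$ is then $\bar\theta^{12}\wedge\nu$.

We write $D_c$ and $\Db_c$ for the components of the covariant derivative along $e_c$ and $\bar e_c$, and $\Theta$ for the curvature of $D$. For any tensor field $\sigma$, the Ricci identities are
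\begin{align}
D_1D_2\sigma-D_2D_1\sigma&=-\bar n_e\Db_e\sigma+\Theta(e_1,e_2)\sigma,\label{r20}\\
\Db_1\Db_2\sigma-\Db_2\Db_1\sigma&=-n_eD_e\sigma+\Theta(\bar e_1,\bar e_2)\sigma,\label{r02}\\
D_c\Db_d\sigma-\Db_dD_c\sigma&=\Theta(e_c,\bar e_d)\sigma.\label{r11}
\end{align}
Finally, put
$$\Sigma_{ab}=\Db_bn_a,\qquad y_a=\Sigma_{ab}\bar n_b .$$

\begin{Lemma}\label{lem2}
Condition {\rm (ii)} holds if and only if $\Sigma$ is symmetric. Condition {\rm (i)} holds if and only if
\begin{equation}\label{Dn}
D_bn_a=t\,\delta_{ab}
\end{equation}
for a section $t$ of $L$. In that case $W_2^+$ vanishes exactly where $t$ does, and
\begin{equation}\label{chi}
\Theta=\Theta^0+\chi\,{\rm Id},\qquad \chi=\nu\wedge\bar\nu+t\,\bar\theta^{12}-\bar t\,\theta^{12},
\end{equation}
where $\Theta^0_{ab}=\Theta^0_{abcd}\,\theta^c\wedge\bar\theta^d$ and
\begin{equation}\label{theta0}
\Theta^0_{abcd}=\tfrac12(\phi_{ab}\delta_{cd}+\delta_{ab}\phi_{dc})+\tfrac{\la}{3}(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd})+W_{abcd}.
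\end{equation}
Here $\phi+\la\,{\rm Id}$ is the Ricci endomorphism of $g$ on $T^{1,0}M$, with $\phi$ traceless. The tensor $W_{abcd}$ represents $W^-$; it is trace-free, and symmetric in $a,d$ and in $b,c$.
\end{Lemma}
\begin{proof}
By (\ref{str}), the Levi-Civita connection is given by $\nabla\bar e_b=D\bar e_b-\ep_{ab}n_c\bar\theta^c\otimes e_a$. Its curvature forms are therefore
\begin{align*}
R_{ab}&=\Theta_{ab}+\delta_{ab}\,\bar n_cn_d\,\theta^c\wedge\bar\theta^d,\\
-R_{1\bar2}&=D_dn_c\,\theta^d\wedge\bar\theta^c+(\Sigma_{21}-\Sigma_{12})\,\bar\theta^{12}+\rho\,\theta^{12}.
\end{align*}
The anti-self-dual part of $R_{1\bar2}$, its component along $\Om$ and its $(0,2)$-part represent the $J$-anti-invariant Ricci tensor, $W_2^+$ and $W_3^+$, respectively. This proves the assertions about $\Sigma$ and $t$.

Assume (\ref{Dn}). Differentiating (\ref{str}) gives
$$\Theta_{ab}\wedge\theta^b=t\,\theta^a\wedge\bar\theta^{12}+n_a\,\theta^{12}\wedge\bar\nu=\chi\wedge\theta^a .$$
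Thus $\Theta^0=\Theta-\chi\,{\rm Id}$ is skew-Hermitian and satisfies $\Theta^0_{ab}\wedge\theta^b=0$, so it has the symmetries of a K\"ahler curvature tensor. Since $\nu_c\bar\nu_d+\bar n_cn_d=\rho\,\delta_{cd}$, the block of $R$ on ${\mathbb R}\Om\oplus\Lambda^-M$ differs from $\Theta^0$ by a multiple of $\Om\otimes\Om$. Hence the two have the same traceless Ricci part, the same $W^-$ and the same trace on $\Lambda^-M$, which determines the scalar curvature. Formula (\ref{theta0}) is now the usual decomposition of a K\"ahler curvature tensor in complex dimension 2.
\end{proof}

\section{Derivatives of the Nijenhuis tensor. Preliminary results}

\noindent{\bf Convention.} From now on we assume that (i) and (ii) hold, that $n$ vanishes nowhere, and that either $W^-=0$ or $g$ is Einstein. Our aim is to reach a contradiction, so we may replace $M$ by any connected open subset. In particular, a given smooth section may be assumed to vanish either identically or nowhere. By Theorem A and Lemma \ref{lem2}, we may thus assume that {\it $t$ vanishes nowhere}.

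\vspace{0.2cm}

We call a unitary frame {\it adapted} if $n=(r,0)$, where $r=\sqrt\rho$; then $(\nu_1,\nu_2)=(0,r)$. In such a frame we write
$$\Sigma=\begin{pmatrix}\xi&\eta\\ \eta&w\end{pmatrix},\qquad
\phi=\begin{pmatrix}x&\bar\beta\\ \beta&-x\end{pmatrix},$$
with $x$ real. Thus $y=r(\xi,\eta)$, and
\begin{equation}\label{Drho}
D_1\rho=r(t+\bar\xi),\qquad D_2\rho=r\bar\eta .
\end{equation}

\begin{Lemma}\label{lem3}
We have $D_ct=-\ep_{ca}(y_a+3\bar t\,n_a)$ and $\Db_bt=(3\rho+\la)n_b-\phi_{bc}n_c$, that is,
\begin{equation}\label{Dt}
D_1t=-r\eta,\quad D_2t=r(\xi+3\bar t),\quad \Db_1t=r(3\rho+\la-x),\quad \Db_2t=-r\beta .
\end{equation}
Moreover,
\begin{equation}\label{M}
|\xi|^2+2|\eta|^2+|w|^2+8|t|^2+18\rho^2+8\rho\la-4\rho x=0 .
\end{equation}
If $W^-=0$, then
\begin{equation}\label{DS}
\begin{aligned}
D_1\Sigma_{11}&=r(3\rho+\tfrac83\la+x),& D_1\Sigma_{12}&=\tfrac12r\beta,& D_1\Sigma_{22}&=0,\\
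D_2\Sigma_{11}&=\tfrac32r\bar\beta,& D_2\Sigma_{12}&=r(3\rho+\tfrac43\la-x),& D_2\Sigma_{22}&=-\tfrac12r\beta .
\end{aligned}
\end{equation}
\end{Lemma}
\begin{proof}
Identity (\ref{r20}) for $n$ reads $\ep_{ca}D_ct=-y_a-3\bar t\,n_a$, which gives $D_ct$. Identity (\ref{r11}) for $n$ reads
\begin{align*}
D_c\Sigma_{ab}={}&\delta_{ac}\Db_bt+\tfrac12\delta_{bc}\,\phi_{ae}n_e+\tfrac32\phi_{bc}n_a\\
&+\tfrac{\la}{3}(4\delta_{bc}n_a+\delta_{ac}n_b)+3\nu_c\bar\nu_bn_a+W_{aecb}n_e .
\end{align*}
The left-hand side and the last term are symmetric in $a,b$. This determines $\Db_bt$, and (\ref{DS}) follows. Whether or not $W^-$ vanishes, the trace is $\bar n_bD_a\Sigma_{ab}=\rho(6\rho+4\la)$.

Identity (\ref{r20}) for $t$ is
$$D_a(y_a+3\bar t\,n_a)=-\bar n_b\Db_bt-2|t|^2 .$$
Since $\bar n_b\Db_bt=\rho(3\rho+\la-x)$ is real, the left-hand side equals
$$\Sigma_{ab}\bar\Sigma_{ab}+\rho(6\rho+4\la)+3\rho(3\rho+\la-x)+6|t|^2,$$
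and we obtain (\ref{M}).
\end{proof}

Put $Z_a=\frac23\Db_a\la$ and $S_{ac}=D_cZ_a$. By (\ref{r11}), the matrix $S$ is Hermitian. The formula for $D\phi$ and the Killing field in the next lemma are familiar from the theory of weakly self-dual metrics \cite{ACG}. We derive them in the form that we need.

\begin{Lemma}\label{lem4}
There is a real function $\kappa$ such that
\begin{gather}
D_c\phi_{ab}=\delta_{ac}\bar Z_b-\tfrac12\delta_{ab}\bar Z_c,\label{Dphi}\\
\Db_dZ_b=-\ep_{da}\bar Z_an_b,\qquad S=\kappa\,{\rm Id}-\tfrac{\la}{3}\phi,\label{DZ}\\
\Sigma_{ab}\bar Z_b=tZ_a-S_{ab}n_b-2\kappa n_a.\label{K}
\end{gather}
The vector field $K=i(Z_ae_a-\bar Z_a\bar e_a)$ preserves $g$ and $J$.
\end{Lemma}
\begin{proof}
If $g$ is Einstein, then $\phi$ and $Z$ vanish and there is nothing to prove. Suppose that $W^-=0$. The $(1,2)$-part of $d\chi$ is
$$\big(D_ct-\bar t\,\nu_c-\Db_e(\nu_c\bar n_e)\big)\,\theta^c\wedge\bar\theta^{12},$$
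which vanishes by Lemma \ref{lem3}. As $\chi$ is imaginary, it is closed. The differential Bianchi identity then shows that $D_e\Theta^0_{abcd}$ is symmetric in $e,b,c$.

For $p\in{\mathbb C}^2$ we have $\Theta^0_{abcd}\,\bar p_ap_bp_c\bar p_d=|p|^2h(p)$, where $h(p)=\phi_{ab}\bar p_ap_b+\frac23\la|p|^2$. By the symmetry just obtained, $|p|^2D_eh=\partial F/\partial p_e$ for a polynomial $F$ of bidegree $(3,2)$. Euler's formula shows that $|p|^2$ divides $F$. It also divides $\partial F/\partial p_e$, so $F=|p|^4\ell_bp_b$ for some $\ell$. Hence
$$D_e\phi_{ab}+\tfrac23\delta_{ab}D_e\la=2\delta_{ae}\ell_b+\delta_{ab}\ell_e .$$
The trace gives $\ell=\frac12\bar Z$, and (\ref{Dphi}) follows.

Identity (\ref{r20}) for $\phi$ and for $\la$ now gives $\ep_{da}D_d\bar Z_b=-\bar n_bZ_a$, which is the first formula in (\ref{DZ}). Identity (\ref{r11}) for $\phi$ gives
$$\delta_{db}S_{ac}-\delta_{ac}S_{db}=\tfrac{\la}{3}(\delta_{ac}\phi_{db}-\delta_{db}\phi_{ac}),$$
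so $S+\frac{\la}{3}\phi$ is scalar. Identity (\ref{r02}) for $Z$ is (\ref{K}).

The field $K$ is a constant multiple of $J\,{\rm grad}\,\la$, so it preserves $\Om$. By (\ref{str}), the coefficient of $\bar\theta^c$ in ${\mathcal L}_K\theta^a$ is $i\Db_cZ_a-i\ep_{bc}\bar Z_bn_a$, which vanishes by (\ref{DZ}). Thus $K$ preserves $J$ as well.
\end{proof}

It is convenient to work with the following sections of powers of $L$, which we denote by their values in an adapted frame:
$$
\begin{array}{lll}
\rho\xi=\bar n_ay_a\in L^{-1},\quad& \rho\eta=\nu_ay_a\in L^{2},\quad& \rho w=\Sigma_{ab}\nu_a\nu_b\in L^{5},\\[2pt]
\rho\beta=\nu_a\phi_{ab}n_b\in L^{3},\quad& z=\bar n_aZ_a\in L^{-1},& \zeta=\nu_aZ_a\in L^{2}.
\end{array}
$$
In particular, $z=rZ_1$ and $\zeta=rZ_2$.

\begin{Lemma}\label{lem5}
In an adapted frame,
\begin{equation}\label{C}
2t^2+4\rho\eta+3\zeta+\beta\xi-2x\eta-\bar\beta w=0,
\end{equation}
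and
\begin{equation}\label{T1}
\begin{aligned}
\Db_2(\rho\xi)&=r(-8\rho t-3\rho\bar\xi-\bar z+2tx-2\bar t\eta),\\
\Db_1(\rho\eta)&=r(-6\rho t-3\rho\bar\xi-\bar z+2tx-3\bar t\eta),\\
\Db_2(\rho\eta)&=r(\eta^2-\xi w+2t\beta-3\bar tw),\\
\Db_1(\rho w)&=r(2\xi w-2\eta^2+2t\beta-4\bar tw),
\end{aligned}
\end{equation}
\begin{equation}\label{T2}
\begin{aligned}
D_1(\rho\beta)&=2rt\beta,& D_2(\rho\beta)&=r(\bar z-2tx),\\
\Db_1(\rho\beta)&=r(2\beta\xi-2x\eta+\zeta),\quad& \Db_2(\rho\beta)&=2r(\beta\eta-xw).
\end{aligned}
\end{equation}
If $W^-=0$, then also
\begin{equation}\label{T3}
\begin{aligned}
D_2(\rho\xi)&=r(2\xi\bar\eta+2\eta\bar w+\tfrac32\rho\bar\beta),\\
D_1(\rho\eta)&=r(t\eta+\eta\bar\xi+w\bar\eta+\tfrac12\rho\beta),\\
D_2(\rho\eta)&=r\big(-t\xi+|\eta|^2+|w|^2+\rho(3\rho+\tfrac43\la-x)\big),\\
D_1(\rho w)&=2rtw,\qquad D_2(\rho w)=-r(2t\eta+\tfrac12\rho\beta).
\end{aligned}
\end{equation}
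\end{Lemma}
\begin{proof}
Let $\Pi=\ep_{ab}\phi_{bc}\Sigma_{ca}=\beta\xi-2x\eta-\bar\beta w$. By Lemma \ref{lem3} and (\ref{Dphi}), the two sides of (\ref{r02}) for $t$ are $-3\rho\eta-3\zeta-\Pi$ and $\rho\eta+2t^2$. This gives (\ref{C}).

Identity (\ref{r11}) for $t$ gives
$$\Db_bD_ct=(3D_c\rho+2\bar Z_c)n_b-\bar z\,\delta_{bc}+t(3\rho\,\delta_{bc}-2\phi_{bc}-2\nu_c\bar\nu_b).$$
Substituting $D_ct=-\ep_{ca}(y_a+3\bar tn_a)$ and using (\ref{Drho}) and (\ref{Dt}), we find
\begin{align*}
\Db_2y_1&=-8\rho t-3\rho\bar\xi-\bar z+2tx-3\bar t\eta,\\
\Db_1y_2&=-6\rho t-3\rho\bar\xi-\bar z+2tx-3\bar t\eta,\\
\Db_2y_2&=2t\beta-3\bar tw .
\end{align*}
Identity (\ref{r02}) for $n$ shows that $\Db_1\Sigma_{22}=\Db_2\Sigma_{21}$, so that
$$r\Db_1\Sigma_{22}=\Db_2y_2-\bar tw=2t\beta-4\bar tw.$$
Formulas (\ref{T1})--(\ref{T3}) now follow from the product rule, (\ref{DS}), (\ref{Dphi}) and
$$D_c\bar n_a=\bar\Sigma_{ac},\quad \Db_c\bar n_a=\bar t\,\delta_{ac},\quad D_c\nu_a=t\,\ep_{ca},\quad \Db_c\nu_a=-\ep_{ab}\Sigma_{bc}.\qedhere$$
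\end{proof}

Differentiating (\ref{C}) produces the obstruction mentioned in the introduction.

\begin{Lemma}\label{lem6}
If $W^-=0$, then
\begin{equation}\label{V}
\frac{2tz}{\rho}=12|t|^2+4|\eta|^2+4|w|^2+2|\beta|^2+(4\rho-2x)(3\rho+\tfrac43\la-x)+\tfrac43\la x .
\end{equation}
In particular, the function $tz$ is real.
\end{Lemma}
\begin{proof}
We apply $D_2$ to the identity $2t^2+4\rho\eta+3\zeta+\Pi=0$ between sections of $L^2$. The derivatives of the first two terms are given by (\ref{Dt}) and (\ref{T3}). Next, $D_2\zeta=-tZ_1+rS_{22}$. By (\ref{Dphi}), (\ref{K}) and (\ref{DS}),
\begin{align*}
D_2\Pi&=\Sigma_{1b}\bar Z_b+\beta D_2\Sigma_{11}-2xD_2\Sigma_{12}-\bar\beta D_2\Sigma_{22}\\
&=tZ_1-r(S_{11}+2\kappa)+2r|\beta|^2-2rx(3\rho+\tfrac43\la-x).
\end{align*}
Since $3S_{22}-S_{11}-2\kappa=\frac43\la x$ by (\ref{DZ}), adding up gives (\ref{V}).
\end{proof}

Two adapted frames differ by a transformation ${\rm diag}(e^{i\alpha},e^{-2i\alpha})$, whose determinant is $e^{-i\alpha}$. There is therefore a unique adapted frame in which $t>0$, and {\it we use this frame from now on}. Put
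$$\partial_c=\frac2r\,e_c,\qquad \gamma_c=(\omega_{11}+\omega_{22})(\partial_c).$$
The connection form $\omega_{11}+\omega_{22}$ of $L$ is imaginary. Hence any section $f$ of $L^j$ which is {\it real} in our frame satisfies
\begin{gather}
D_cf-\overline{\Db_cf}=j\,r\gamma_cf,\label{real}\\
\partial_cf=\tfrac1r\big(D_cf+\overline{\Db_cf}\big)=\tfrac2rD_cf-j\gamma_cf=\tfrac2r\,\overline{\Db_cf}+j\gamma_cf .\label{partial}
\end{gather}

\section{Metrics of constant scalar curvature}

We start with Einstein metrics, where no hypothesis on $W^-$ is needed. For compact manifolds the next statement is known, see \cite{Arm0,AD}; we need it locally.

\begin{prop}\label{prop1}
An Einstein almost K\"ahler 4-manifold with $W_3^+=0$ is K\"ahler.
\end{prop}
\begin{proof}
Otherwise the Convention applies to an open subset, with $\phi=0$, $Z=0$ and $\la$ constant. Equation (\ref{C}) becomes $t^2+2\rho\eta=0$. Applying $\Db_1$ and $\Db_2$ to it and using (\ref{Dt}) and (\ref{T1}), we get
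$$3\rho\bar\xi=t(\la-3\rho-3\eta),\qquad w(\xi+3t)=\eta^2 .$$
In particular $\eta$, $\xi$ and $w$ are real. Put $u=t^2/(2\rho^2)>0$ and $k=\xi/t$. Then $k\ne-3$, and
\begin{equation}\label{e1}
\eta=-u\rho,\qquad \frac{\la}{\rho}=3(k+1-u),\qquad w^2=\frac{\rho^2u^3}{2(k+3)^2}.
\end{equation}
Dividing (\ref{M}) by $\rho^2$, we obtain
\begin{equation}\label{e2}
2uk^2+2u^2+\frac{u^3}{2(k+3)^2}-8u+24k+42=0 .
\end{equation}
As $k=u-1+\la/(3\rho)$, this is an algebraic relation between $u$ and $\rho$. It is non-trivial, because for fixed $\rho$ its left-hand side tends to $+\infty$ with $u$. Therefore $dt\wedge d\rho=0$. Evaluating this 2-form on $(e_1,e_2)$ by means of (\ref{Drho}), (\ref{Dt}) and (\ref{partial}), we get $\eta(3\rho+\la-\eta)=(\xi+t)(\xi+3t)$, that is,
\begin{equation}\label{e3}
2u=2k^2+11k+12 .
\end{equation}
After this substitution, the left-hand side of (\ref{e2}) is a rational function of $k$ which tends to $+\infty$ with $k$. So $k$ is constant, and hence so are $u$ and $\la/\rho$. But $\rho$ is not constant, since $D_2\rho=r\eta\ne0$. Thus $\la=0$ and $u=k+1$. Now (\ref{e3}) gives $k=-2$ or $k=-\frac52$, which contradicts $u>0$.
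\end{proof}

\begin{prop}\label{prop2}
Under the Convention, and with $W^-=0$, the section $z$ does not vanish identically. In particular, the scalar curvature is not constant.
\end{prop}
\begin{proof}
Suppose that $z\equiv0$, so that $Z_1=0$. By (\ref{DZ}),
\begin{equation}\label{Dbz}
\Db_cz=\bar tZ_c-\rho\,\ep_{ca}\bar Z_a .
\end{equation}
Taking $c=1$ we get $Z_2=0$. Thus $Z\equiv0$, $\la$ is constant and $S=0$, and (\ref{DZ}) gives $\la\phi=0$. If $\la\ne0$ the metric is Einstein, contrary to Proposition \ref{prop1}. If $\la=0$, then (\ref{V}) implies $(2\rho-x)(3\rho-x)\le0$, so $x\le3\rho$, whereas (\ref{M}) implies $x\ge\frac92\rho$. This is impossible, as $\rho>0$.
\end{proof}

\section{The general case}

In this section $W^-=0$. By Proposition \ref{prop2} we may assume that $z$ vanishes nowhere. By Lemma \ref{lem6}, $z$ is real in our frame. We first show that the other components are real too.

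\begin{Lemma}\label{lem7}
After shrinking $M$, the functions $\xi,\eta,w,\beta,\zeta$ are real, and $\beta$ and $\eta$ vanish nowhere. Moreover,
\begin{gather}
\xi=-\beta-2t,\qquad \gamma_2=1,\qquad \rho\gamma_1=2t-\tfrac12(w-\beta),\label{gam}\\
z-2tx=\tfrac52\rho\beta-2\eta(w-\beta-t).\label{zx}
\end{gather}
\end{Lemma}
\begin{proof}
By (\ref{K}) we have $D_cz=t\bar Z_c-2\kappa\bar n_c$. With (\ref{Dbz}) and (\ref{Dt}), the relation (\ref{real}) for $z$ and for $t$ gives
$$\gamma_1z=2\kappa-\zeta,\qquad \gamma_2=1,\qquad \gamma_1t=-\eta-(3\rho+\la-x),\qquad \gamma_2t=\xi+3t+\bar\beta .$$
Consequently,
\begin{equation}\label{im}
\xi+2t+\bar\beta=0,\qquad t\,{\rm Im}\,\zeta=z\,{\rm Im}\,\eta .
\end{equation}
The first equality says that the section $\bar t\,(\rho\xi)+2\rho\,\bar t^{\,2}+t\,\overline{(\rho\beta)}$ of $L^{-2}$ vanishes. We apply $\Db_2$ to it, use (\ref{Drho}), (\ref{Dt}), (\ref{T1}) and (\ref{T2}), and divide by $r$:
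\begin{align*}
0={}&\rho(\bar\xi+3t)(\xi+4t)+t(-8\rho t-3\rho\bar\xi-z+2tx-2t\eta)\\
&+2t^2\eta-\rho|\beta|^2+t(z-2tx)\\
={}&\rho\big(|\xi|^2+t\bar\xi+3t\xi+4t^2-|\beta|^2\big).
\end{align*}
Since $|\beta|^2=|\xi+2t|^2$, this reduces to $t(\xi-\bar\xi)=0$. So $\xi$ and $\beta$ are real, and $\xi=-\beta-2t$. We can now apply (\ref{real}) to $\rho\xi$ with $c=2$, which gives
\begin{equation}\label{zx0}
z-2tx=\tfrac52\rho\beta-2(\xi+t)\bar\eta-2\eta\bar w .
\end{equation}

Suppose that $\beta\equiv0$. Then (\ref{T2}) gives $z=2tx$, $xw=0$ and $\zeta=2x\eta$. As $z\ne0$, we get $w=0$, and (\ref{zx0}) gives $\eta=0$. Thus $\zeta=0$, and (\ref{C}) implies $t=0$, a contradiction. We may therefore assume that $\beta$ vanishes nowhere.

The field $K$ of Lemma \ref{lem4} preserves the structure, hence the function $t=|t|$. This means that $z\,\partial_1t+\zeta\,\partial_2t$ is real. By (\ref{Dt}) and (\ref{partial}),
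$$\partial_1t=3\rho+\la-x-\eta,\qquad \partial_2t=t-2\beta,$$
so $z\,{\rm Im}\,\eta=(t-2\beta)\,{\rm Im}\,\zeta$. Comparing with (\ref{im}), we see that $\zeta$ and $\eta$ are real. Then $w$ is real by (\ref{C}), and (\ref{zx0}) becomes (\ref{zx}).

If $\eta\equiv0$, the formula for $D_1(\rho\eta)$ in (\ref{T3}) gives $\beta=0$. So we may assume that $\eta$ vanishes nowhere. By (\ref{T3}), (\ref{T1}) and (\ref{zx}),
\begin{equation}\label{Deta}
\begin{aligned}
D_1(\rho\eta)&=r\big(\tfrac12\rho\beta+\eta(\xi+w+t)\big),\\
\Db_1(\rho\eta)&=r\big(\tfrac12\rho\beta+\eta(2\xi+2w-t)\big).
\end{aligned}
\end{equation}
Relation (\ref{real}) for $\rho\eta$ now gives $2\rho\gamma_1=2t-\xi-w$, which completes (\ref{gam}).
\end{proof}

Next we derive algebraic relations between $t$, $\beta$ and $w$. They involve the homogeneous polynomials
\begin{align*}
A&=4w^2-4\beta w-7\beta t+11tw+4t^2,\\
B&=9\beta^2+4\beta t-3\beta w-70w^2,\\
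P&=5w^3-7\beta w^2+2\beta^2w-12\beta tw+8\beta^2t+24\beta t^2,\\
Q&=10w^3-10tw^2-9\beta w^2-\beta^2w-2\beta tw+8\beta t^2-4t^2w .
\end{align*}

\begin{Lemma}\label{lem8}
We have
\begin{gather}
4\eta^2=\beta w+4\beta t-5w^2,\label{Phi}\\
16\rho\beta\eta=P,\qquad \rho B=4\eta A,\qquad 2\rho\eta(4w+\beta)=Q.\label{three}
\end{gather}
\end{Lemma}
\begin{proof}
By (\ref{T1}), (\ref{T3}) and (\ref{gam}), relation (\ref{real}) for $\rho w$ with $c=1$ is
$$6tw-2\xi w+2\eta^2-2t\beta=5w\big(2t-\tfrac12(w-\beta)\big).$$
With $\xi=-\beta-2t$ this is (\ref{Phi}).

From (\ref{partial}), using (\ref{Drho}), (\ref{Dt}), Lemmas \ref{lem5} and \ref{lem7}, and (\ref{Deta}), we obtain
\begin{equation}\label{table}
\begin{aligned}
\partial_1(\rho t)&=-2\rho\eta+\tfrac12t(w-5\beta-8t),& \partial_2(\rho t)&=\rho(t-2\beta)+2t\eta,\\
\partial_1(\rho\beta)&=\tfrac12\beta(3w-3\beta-4t),& \partial_2(\rho\beta)&=2\rho\beta-4\eta(w-\beta-t),\\
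\partial_1(\rho w)&=\tfrac12w(5w-5\beta-12t),& \partial_2(\rho w)&=-\rho(\beta+5w)-4t\eta,\\
\partial_1(\rho\eta)&=\rho\beta+3\eta(w-\beta-2t),& \partial_2(\rho\eta)&=2(\rho\eta+\eta^2+\beta w+2\beta t-tw).
\end{aligned}
\end{equation}
We multiply (\ref{Phi}) by $\rho^2$ and differentiate:
$$8\eta\,\partial_c(\rho\eta)+(10w-\beta)\,\partial_c(\rho w)-(w+4t)\,\partial_c(\rho\beta)-4\beta\,\partial_c(\rho t)=0 .$$
Insert (\ref{table}) and eliminate $\eta^2$ by (\ref{Phi}). The left-hand side becomes $16\rho\beta\eta-P$ for $c=1$, and $\rho B-4\eta A$ for $c=2$. This proves the first two equalities in (\ref{three}).

For the third, we write (\ref{real}) for $\rho\beta$. By (\ref{T2}), (\ref{gam}) and (\ref{zx}), the cases $c=1$ and $c=2$ give
$$\zeta=2x\eta+\tfrac12\beta(\beta+3w),\qquad 4xw=4\eta(w-t)+\rho\beta .$$
With the first of these, (\ref{C}) becomes
$$2t^2+4\rho\eta+4x\eta+\tfrac12\beta(\beta+7w-4t)=0 .$$
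We multiply by $2w$, substitute the value of $4xw$, and use (\ref{Phi}) once more. The result is $2\rho\eta(4w+\beta)=Q$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th1}}]
A self-dual K\"ahler surface satisfies (i)--(iii), so its Lagrangian sectional curvature is pointwise constant by Lemma \ref{lem1}. Conversely, suppose that (i)--(iii) hold and that $J$ is not integrable. Then Lemmas \ref{lem7} and \ref{lem8} apply on some connected open set.

Eliminating $\rho$ and $\eta$ from (\ref{Phi}) and (\ref{three}), we see that at every point of this set $(t,\beta,w)$ is a common zero of the homogeneous polynomials
$$G=(4w+\beta)P-8\beta Q,\qquad H=PB-16\beta(\beta w+4\beta t-5w^2)A .$$
Explicitly,
\begin{align*}
G={}&8\beta(16w-5\beta)\,t^2+4\beta(8w^2+9\beta w+2\beta^2)\,t\\
&+w(20w^3-103\beta w^2+73\beta^2w+10\beta^3).
\end{align*}
Regard $G$ as a quadratic polynomial in $t$. Its coefficients have no common factor, since $\beta$ does not divide the last one and $16w-5\beta$ does not divide the middle one. Its discriminant is divisible by $\beta$ but not by $\beta^2$, so it is not a square. Hence $G$ is irreducible over ${\mathbb C}$. At $(t,\beta,w)=(1,5,0)$ we have
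\begin{equation}\label{point}
G=0,\qquad H=320\cdot245+1600\cdot31\ne0 .
\end{equation}
Thus $G$ does not divide $H$, and by B\'ezout's theorem the two polynomials have finitely many common zeros in the projective plane. The continuous map $(t:\beta:w)$ is therefore constant.

If $w=0$, then $G=8\beta^2t(\beta-5t)$. Since $\beta t\ne0$, we get $(t:\beta:w)=(1:5:0)$, which is excluded by (\ref{point}).

If $w\ne0$, the functions $\rho w$ and $\rho\beta$ have a constant ratio, so their logarithmic derivatives along $\partial_1$ agree. By (\ref{table}), this means that $5w-5\beta-12t=3w-3\beta-4t$, that is, $w=\beta+4t$. But then (\ref{Phi}) gives
$$4\eta^2=\beta(\beta+8t)-5(\beta+4t)^2=-4(\beta+4t)^2-16t^2<0,$$
which is impossible, as $\eta$ is real.

Hence $J$ is integrable, and $(M,g,J)$ is a K\"ahler surface with $W^-=0$.
\end{proof}

\noindent{\bf Remark.} Conditions (i) and (ii) alone do not imply integrability, as the space in Theorem A shows. Theorem \ref{th1} and Proposition \ref{prop1} say that a strictly almost K\"ahler metric satisfying them is neither self-dual nor Einstein. We do not know whether there is such a metric with $W_2^+\ne0$.

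\end{document}
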